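# Quantum speed limits for leakage and decoherence to all orders in the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound how fast a gapped open system can leak out of an energy sector or decohere inside it, for arbitrary reservoir states and initial correlations. Existing bounds of this generality guarantee a time linear in the gap $\Delta$. We prove one non-perturbative inequality that recovers this law at lowest order and otherwise improves it by arbitrary powers of $\Delta$, or exponentially. If the first $n$ nested commutators of the interaction with the reservoir Hamiltonian are bounded, the last one by $\kappa_n$, the worst-case time to leak with probability $p_0$ is asymptotically equal to $\arcsin(\sqrt{p_0})\,\Delta^n/\kappa_n$. For a $k$-local spin reservoir of local strength $J$, the leakage time is at least $\exp[(1-o(1))\Delta/(2(k-1)J)]$, to all orders in the coupling. A code of distance $d$ keeps its fidelity for a time of order $\Delta^{d-1}$, and this power is optimal.

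---

A quantum speed limit (QSL) is a lower bound on the time a state needs to change [1,2]. When information is stored in a gapped energy sector, as in error suppression by energy penalties [3,4], the changes that matter are leakage out of the sector and decoherence within it. Marvian and Lidar [5] bounded both directly from the Hamiltonian. For a gap $\Delta$, interaction $H_I$ and reservoir Hamiltonian $H_R(t)$, their leakage bound is

$$
\sqrt{p_{\rm leak}(t)}\le \frac{4\|H_I\|}{\Delta}+\int_0^t dt'\,\frac{2\|[H_I,H_R(t')]\|}{\Delta-2\|H_I\|}. \tag{1}
$$

The resulting leakage and fidelity times grow linearly with $\Delta$.

Bounds for static perturbations were later developed in Refs. [6,7]. The strongest general bound we know for time-dependent perturbations is due to Zhao, Ge, You and Wu [8]. They halve the rate in Eq. (1), remove the width of the sector from the fidelity bound, and separate the diagonal and off-diagonal blocks of the perturbation. Their rate is still generically of order $1/\Delta$.

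Much longer times are expected. For local spin reservoirs Marvian [9] found exponential suppression, but only to second order in the coupling. Prethermalization theorems [10–12] give exponential or nearly exponential lifetimes for local penalties with integer spectrum. Adiabatic theory in complex time and superadiabatic expansions [13–15] give asymptotic exponential and stretched-exponential transition estimates. None of these results determines the fastest possible leakage.

In this Letter we determine it. The basic inequality is Eq. (4), and the main QSLs are Eqs. (11), (12), (15) and (16). The gain over Refs. [5,8] comes from higher commutators, which are automatically bounded for local spin reservoirs. Our proof uses established tools: continuation to complex time [13], almost analytic extensions [16], indefinite quadratic forms [17], and Kato's intertwining evolution [18]. They combine to give an almost invariant subspace in closed form, with no perturbation series to truncate.

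***Technical results.***—Let $H_{\rm tot}(t)=H_S+H_R(t)+H_I$, with $\hbar=1$ and $\|\cdot\|$ the operator norm. We take $H_S$ and $H_I\neq0$ bounded, although $\|H_S\|$ never appears. The reservoir Hamiltonian may be unbounded.

Let $\mathcal C$ be the bottom energy sector of $H_S$, of arbitrary width, separated from the remaining spectrum by at least $\Delta$. Other sectors are treated at the end. Write $P=P_{\mathcal C}\otimes I_R$ and $Q=I-P$. The initial joint state is any state supported in $\operatorname{Ran}P$, and $\rho(t)$ is the reduced state of the system.

In the frame rotating with the reservoir, the interaction is $V(t)=Z(t)H_IZ^\dagger(t)$, where $\dot Z=iZH_R$ and $Z(0)=I$. We write $\kappa_n$ for any positive bound on $\sup_t\|V^{(n)}(t)\|$. For time-independent $H_R$, this is a bound on the $n$-fold commutator $[H_R,[\dots,[H_R,H_I]]]$.

An *extension* of $V$ is a continuous family of bounded operators $V(t,u)$, $u\ge0$, with $V(t,0)=V(t)$. It must be continuously differentiable on each of finitely many strips $u_1\le u\le u_2$ (the last one unbounded) that cover the half-plane. It need not be Hermitian. One should think of $u$ as imaginary time. Choose functions $m$ and $b$, nondecreasing in $u$, such that

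$$
\|V(t,u)\|\le m(u),\qquad \|D(t,u)\|\le b(t,u),\qquad D\equiv(\partial_t+i\partial_u)V. \tag{2}
$$

The operator $D$ vanishes wherever the extension is holomorphic in $t+iu$. We require $\bar m\equiv\sup_u m(u)<\Delta/2$, and define

$$
\gamma(u)=\int_0^u\![\Delta-2m(v)]\,dv,\qquad
\Gamma(t)=\int_0^\infty\! b(t,u)\,e^{-\gamma(u)}du,\qquad
\theta=\int_0^\infty\! m(u)\,e^{-\mu u}du. \tag{3}
$$

Here $\mu=2\bar m/\varphi_0$ and $\varphi_0=\arcsin(2\bar m/\Delta)$, so that $2\theta\le\varphi_0<\pi/2$. All proofs are in the Supplementary Material (SM).

***Leakage.***—Let $p_{\rm leak}(t)=1-\operatorname{Tr}[P_{\mathcal C}\rho(t)]$. Our first result is that, for every extension,

$$
\boxed{\ \arcsin\sqrt{p_{\rm leak}(t)}\le 2\theta+\int_0^t\Gamma(t')\,dt'.\ } \tag{4}
$$

The first term is a fixed offset, due to the dressing of $\mathcal C$ by the interaction. The second accumulates in time, and we are free to choose the extension that minimizes it. We use four choices, each valid whenever its $\bar m$ is below $\Delta/2$.

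(i) The constant extension $V(t,u)=V(t)$ gives

$$
2\theta=\arcsin\frac{2\|H_I\|}{\Delta},\qquad \Gamma(t)=\frac{\|[H_I,H_R(t)]\|}{\Delta-2\|H_I\|}. \tag{5}
$$

This case is not new. It has the rate of Ref. [8] and the offset of the Davis–Kahan $\sin2\theta$ theorem [19], and it implies Eq. (1).

(ii) For any $n\ge1$ and $s>0$, a Taylor extension gives $\bar m=\sum_{j<n}\kappa_js^j/j!$ and

$$
\Gamma\le\frac{\kappa_n}{(\Delta-2\bar m)^n}+\frac{e^{-s(\Delta-2\bar m)}}{\Delta-2\bar m}\sum_{j<n}\frac{\kappa_{j+1}s^j}{j!}. \tag{6}
$$

(iii) If $j\kappa_j/\kappa_{j+1}$ is nonincreasing for $1\le j<n$, with $n\ge2$, a staggered Taylor extension gives

$$
\Gamma\le\frac{n\,\kappa_n}{(\Delta-2\bar m)^n},\qquad \bar m=\kappa_0+\frac{\kappa_1^2}{\kappa_2}\sum_{j=1}^{n-1}\frac1j. \tag{7}
$$

This form remains useful when $n$ grows with $\Delta$.

(iv) Suppose $V(z)$ is holomorphic near the strip $0\le\operatorname{Im}z\le s$. Let $\|V(t+iu)\|\le M(u)$ with $M$ nondecreasing, and $\|V'(t+is)\|\le\kappa(s)$. Then $\bar m=M(s)$ and

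$$
\Gamma=\frac{\kappa(s)}{\Delta-2M(s)}\,\exp\Big(-\int_0^s[\Delta-2M(u)]\,du\Big). \tag{8}
$$

For time-independent $H_R$ one has $V(iu)=e^{-uH_R}H_Ie^{uH_R}$. Equation (8) is the rate (5) evaluated at imaginary time $s$, multiplied by a tunneling factor.

***Fidelity.***—Let $\Theta(t)=\arccos F[\rho(t),e^{-itH_S}\rho(0)e^{itH_S}]$ be the Bures angle, where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. We use the induced splitting of Ref. [5], ${\rm IS}=\inf_{K_R}\|PH_IP-P_{\mathcal C}\otimes K_R\|$, with $K_R$ Hermitian. Our second result is

$$
\Theta(t)\le2\theta+\int_0^t\big[\Gamma+(\Gamma+\|H_I\|)\tan\theta+{\rm IS}\big]dt'. \tag{9}
$$

As in Ref. [8], the width of the sector is absent. What is new is that any of the rates (6)–(8) may be inserted.

***Quantum speed limits.***—Let $\tau_{\rm leak}$ be the first time at which $p_{\rm leak}$ reaches $p_0\in(0,1)$. For constant $\Gamma$, Eq. (4) gives

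$$
\tau_{\rm leak}\ge\big(\arcsin\sqrt{p_0}-2\theta\big)/\Gamma. \tag{10}
$$

Define the worst-case time $\tau_*$ as the infimum of $\tau_{\rm leak}$ over all systems, reservoirs and initial states that have gap at least $\Delta$ and obey prescribed bounds $\kappa_j$. If $\kappa_0,\dots,\kappa_n$ are prescribed, with $n\geq 1$, then as $\Delta\to\infty$

$$
\boxed{\ \tau_*=\big[1+O(\Delta^{-1})\big]\,\arcsin(\sqrt{p_0})\,\frac{\Delta^n}{\kappa_n}.\ } \tag{11}
$$

If instead $\kappa_0=g$ and $\kappa_j=g\,\omega^j[(j-1)!]^\sigma$ for all $j\ge1$, with $\sigma\ge1$, then

$$
\ln\tau_*=\sigma\,(\Delta/\omega)^{1/\sigma}+O(\ln\Delta). \tag{12}
$$

These are equalities, so neither the constant in Eq. (11) nor the exponent in Eq. (12) can be improved. The case $n=1$ of Eq. (11) also shows that the linear law of Refs. [5,8] cannot be beaten with the first commutator alone.

***Quantum error suppression.***—Now let the system be finite dimensional, let $\mathcal C$ be its degenerate ground space, and write $H_I=\sum_\alpha S^\alpha\otimes B^\alpha$. We say that $\mathcal C$ has *distance* $d\ge2$ if

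$$
P_{\mathcal C}\,S^{\alpha_1}f_1(H_S)\,S^{\alpha_2}\cdots f_{\ell-1}(H_S)\,S^{\alpha_\ell}P_{\mathcal C}\propto P_{\mathcal C} \tag{13}
$$

for all $1\le\ell<d$ and all functions $f_j$. For $d=2$ this is the usual error detection condition.

Condition (13) holds for a stabilizer code of distance $d$ when the $S^\alpha$ are single-qubit Paulis and $H_S$ is a combination of stabilizers. Indeed, each $f_j(H_S)$ then acts on a definite syndrome and reduces to a number.

For any extension of the form $\sum_\alpha S^\alpha\otimes B^\alpha(t,u)$, which includes (i)–(iv), our third result is

$$
\sin\Theta(t)\le3\theta+9\int_0^t\Gamma(t')\,dt'+8t\,\|H_I\|\Big(\frac{2\bar m}{\Delta}\Big)^{d-1}. \tag{14}
$$

Let $\tau_{\rm fid}$ be the first time at which $F$ falls to $\sqrt{1-p_0}$. For constant $\Gamma$,

$$
\boxed{\ \tau_{\rm fid}\ge\frac{\sqrt{p_0}-3\theta}{9\Gamma+8\|H_I\|(2\bar m/\Delta)^{d-1}}.\ } \tag{15}
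$$

With $d-1$ bounded commutators this is of order $\Delta^{d-1}$, whereas Refs. [5,8] give order $\Delta$ for every $d$. Suppression at order $d$ is familiar for static perturbations [20], and related protection follows from prethermalization [11]. Equation (15) establishes it explicitly for an arbitrary dynamical reservoir and any penalty obeying Eq. (13).

***Local reservoirs.***—Let $H_R=\sum_Xh_X$, where each term acts on at most $k\ge2$ sites and $\sum_{X\ni i}\|h_X\|\le J$ for every site $i$. Let $H_I$ be a sum of terms whose norms add up to $g$, each touching at most $r$ reservoir sites. For $0<\xi<1$ put $g_\xi=g\,\xi^{-r/(k-1)}$. Whenever $\Delta>2g_\xi$,

$$
\boxed{\ \arcsin\sqrt{p_{\rm leak}(t)}\le\arcsin\frac{2g_\xi}{\Delta}+t\,\frac{2rJg_\xi}{\xi(\Delta-2g_\xi)}\exp\Big[-\frac{(1-\xi)(\Delta-2g_\xi)}{2(k-1)J}\Big].\ } \tag{16}
$$

The size, geometry and temperature of the reservoir do not enter. Since $\xi$ is arbitrary, $\ln\tau_{\rm leak}\ge(1-o(1))\Delta/[2(k-1)J]$.

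For comparison, the second-order bound of Ref. [9] corresponds to a time $\exp[\Delta/(32kJ)]$, with $J$ taken as the largest coupling times the maximal number of terms per site. Equation (16) holds to all orders, and for $k=2$ its limiting exponent is 32 times larger.

The gain is already large at moderate parameters. Take $k=2$, $r=1$, $g=J$, $\Delta=100J$ and $\xi=1/5$. The first-order rate (5), with $\kappa_1=2J^2$, is about $0.02J$. The rate in Eq. (16) is $\tfrac59e^{-36}J<2\times10^{-16}J$, with offset $\arcsin0.1$.

***Models of resonance and tunneling.***—Two elementary models show that the bounds are tight. The first is a pair of resonant qubits, similar to the model of Ref. [5]:

$$
H_S=\tfrac\Delta2\sigma_1^z,\qquad H_R=\tfrac\Delta2\sigma_2^z,\qquad H_I=\epsilon(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+). \tag{17}
$$

Starting from $|{\downarrow\uparrow}\rangle$ one has exactly $p_{\rm leak}=\sin^2\epsilon t$, while $\|V^{(j)}\|=\epsilon\Delta^j$. This supplies the upper bounds in Eqs. (11) and (12).

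The model also has $M(u)=\epsilon e^{u\Delta}$ and $\kappa(s)=\epsilon\Delta e^{s\Delta}$. Hence, for every $s$, the rate (8) satisfies $\Gamma/\epsilon\to1$ and $\theta\to0$ as $\epsilon\to0$. So Eq. (8) is asymptotically attained, prefactor included.

The second model has system states $|0\rangle,\dots,|d\rangle$, a reservoir qubit with $H_R=0$, and

$$
H_S=\Delta\sum_{j=1}^{d-1}|j\rangle\langle j|,\qquad H_I=\epsilon\sum_{j=0}^{d-1}\big(|j+1\rangle\langle j|+{\rm h.c.}\big)\otimes|1\rangle\langle1|. \tag{18}
$$

Its ground space has distance $d$, yet a pure code state becomes mixed in a time of order $\Delta^{d-1}/\epsilon^d$. The power of $\Delta$ in Eq. (15) is therefore optimal.

No unitary correction can undo this mixing. Thus the exponential suppression found at second order in Ref. [9] survives to all orders for leakage, but in general not for decoherence at fixed $d$.

***Other sectors and block structure.***—Equations (4) and (9) hold unchanged for the top sector. For a sector in the middle of the spectrum, they hold after the replacements $\Gamma\mapsto\sqrt2\,\Gamma$ and $\sin\theta\mapsto\sqrt2\sin\theta$. At lowest order Ref. [8] avoids this factor $\sqrt2$.

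The block decomposition of Ref. [8] also extends to all orders. Write $O_\parallel=POP+QOQ$ and $O_\perp=O-O_\parallel$. Suppose that, in addition to the assumptions above, the extension obeys $\|V_\parallel\|\le m_\parallel<\Delta/2$ and $\|V_\perp\|\le m_\perp$, with $\chi\equiv m_\perp/(\Delta-2m_\parallel)<1/2$. For the bottom sector, Eqs. (4) and (9) then hold with $2\theta=\arcsin2\chi$, and $b$ need only bound $\|D_\perp\|+2\chi\|D_\parallel\|$.

***Conclusions.***—The first-order QSLs of Refs. [5,8] are the lowest case of a single inequality. Its higher cases fix the worst-case leakage time, give explicit exponential protection against local reservoirs, and turn code distance into a power of the gap.

Three limitations remain. We keep the assumption $\|H_I\|<\Delta/2$, so extensive or unbounded couplings are not covered. The exponent in Eq. (16) is optimal among reservoirs with the same commutator bounds, but we have not shown that a $k$-local reservoir attains it. In Eq. (15), only the power of $\Delta$ is claimed to be optimal.

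---

# Supplementary Material

## A. Closed systems: an almost invariant subspace

All our bounds rest on the following theorem, which is proved in Sec. C.

**Theorem 1.** *Let $H_0$ be a bounded Hermitian operator and $P$ an orthogonal projector commuting with it, such that $(Q-P)H_0\ge\Delta/2$. Let $H(t)=H_0+V(t)$ be Hermitian, and let $V(t,u)$ be an extension obeying Eq. (2) with $\bar m<\Delta/2$. Define $A(t,u)=H_0+V(t,u)$, and let $W_t(u,u')$ solve*

$$
\partial_uW_t(u,u')=A(t,u)\,W_t(u,u'),\qquad W_t(u',u')=I.
$$

*For $L>0$, let $\Pi(t)$ be the orthogonal projector onto $W_t(0,L)\operatorname{Ran}P$. Then $\Pi$ is continuously differentiable, and $\Xi\equiv\dot\Pi+i[H,\Pi]$ satisfies*

$$
\|\Pi(t)-P\|\le\sin\theta,\qquad \|\Xi(t)\|\le\Gamma_L(t)\equiv\Gamma(t)+\bar m\,e^{-\gamma(L)}. \tag{A1}
$$

The auxiliary length $L$ is sent to infinity in the final inequalities, where $\Gamma_L\to\Gamma$. We never need $\Pi$ itself to converge.

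## B. From closed to open systems (proof of bounds (4), (9) and (14))

### 1. Proof idea

As in Ref. [5], we pass to the frame rotating with the reservoir, which leaves $\rho(t)$ unchanged. The Hamiltonian becomes $H(t)=H_0+V(t)$. Here $H_0=(H_S-E_0)\otimes I_R$, with $E_0$ in the middle of the gap, so Theorem 1 applies. We follow a state that stays exactly in $\operatorname{Ran}\Pi(t)$ and project it back onto $\operatorname{Ran}P$.

If $H_R$ is unbounded, the highest derivative of $V$ that we use may exist only in the strong sense. In that case we first convolve $V(t,u)$, $b(t,u)$ and the operator $ZK_RZ^\dagger$ below with a narrow bump function in $t$. This preserves all norm bounds, and the original evolution is recovered as the width tends to zero.

By adding an idle ancilla to the reservoir, we may take the initial state to be a unit vector $\psi_0\in\operatorname{Ran}P$. For nonzero vectors put

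$$
\angle(\psi,\psi')=\arccos\frac{|\langle\psi,\psi'\rangle|}{\|\psi\|\,\|\psi'\|}.
$$

We use three standard facts.

- Both $\angle$ and $\sin\angle$ obey the triangle inequality.
- A solution of $i\dot\zeta=G\zeta$ moves with angular speed at most $\|G\|$, even for non-Hermitian $G$.
- By Uhlmann's theorem, the Bures angle between two states is at most the angle between any two of their purifications.

### 2. Proof of bounds (4) and (9)

This proof uses only Eq. (A1). Since $\Pi^2=\Pi$, the Hermitian operator $\Xi$ is off-diagonal with respect to $\Pi$. Following Kato, put $H_a=H+i[\Xi,\Pi]$. Then

$$
\|H_a-H\|\le\Gamma_L,\qquad \dot\Pi+i[H_a,\Pi]=\Xi-[[\Xi,\Pi],\Pi]=0.
$$

So the unitary $U_a(t,t')$ generated by $H_a$ maps $\operatorname{Ran}\Pi(t')$ onto $\operatorname{Ran}\Pi(t)$.

Because $\|\Pi-P\|\le\sin\theta<1$, the space $\operatorname{Ran}\Pi(t)$ is the graph of an operator $X(t):\operatorname{Ran}P\to\operatorname{Ran}Q$ with $\|X\|\le\tan\theta$. On $\operatorname{Ran}P$ define

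$$
T(t,t')=P\,U_a(t,t')\,[P+X(t')].
$$

Then $U_a(t,t')[P+X(t')]=[P+X(t)]T(t,t')$. It follows that $T$ is a propagator, $i\partial_tT=GT$, with

$$
G=PHP+PVX+G_1,\qquad G_1=P(H_a-H)(P+X). \tag{B1}
$$

The operator $H_a-H$ maps $\operatorname{Ran}\Pi$ into its orthogonal complement, on which $P$ has norm at most $\sin\theta$. Also $\|P+X\|\le\sec\theta$. Hence, for all $\zeta\in\operatorname{Ran}P$,

$$
\|G_1\|\le\Gamma_L\tan\theta,\qquad \cos\theta\,\|\zeta\|\le\|T(t,t')\zeta\|\le\sec\theta\,\|\zeta\|. \tag{B2}
$$

Let $U(t)$ be the true evolution and $\psi_1=[P+X(0)]\psi_0$. Consider the four vectors

$$
U\psi_0,\qquad U\psi_1,\qquad U_a\psi_1,\qquad PU_a\psi_1=T(t,0)\psi_0.
$$

The angles between consecutive vectors are at most $\theta$, $\int_0^t\Gamma_L$ and $\theta$. Therefore

$$
\angle\big(U(t)\psi_0,\,T(t,0)\psi_0\big)\le2\theta+\int_0^t\Gamma_L. \tag{B3}
$$

The angle between $U(t)\psi_0$ and $\operatorname{Ran}P$ equals $\arcsin\sqrt{p_{\rm leak}}$, and $T(t,0)\psi_0$ lies in $\operatorname{Ran}P$. Letting $L\to\infty$ proves Eq. (4).

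For Eq. (9), let $U_{\rm id}$ be generated on $\operatorname{Ran}P$ by $G_{\rm id}=H_0P+P_{\mathcal C}\otimes ZK_RZ^\dagger$. It is a product of the ideal system evolution and a reservoir unitary, so $U_{\rm id}\psi_0$ purifies the ideal state. By Eqs. (B1) and (B2),

$$
\|G-G_{\rm id}\|\le\|PH_IP-P_{\mathcal C}\otimes K_R\|+(\|H_I\|+\Gamma_L)\tan\theta.
$$

This bounds the angular speed of $U_{\rm id}^\dagger T(t,0)\psi_0$. Integrating it, adding Eq. (B3), taking the infimum over $K_R$ and letting $L\to\infty$ proves Eq. (9). ∎

### 3. Proof of bound (14)

Put $\eta=\|H_I\|(2\bar m/\Delta)^{d-1}$. Let $\Lambda$ be any unitary on $\mathcal C$, tensored with $I_R$.

*Step 1: the generator almost commutes with $\Lambda$.* Fix $t$ and replace $V(t,u)$ by $\lambda V(t,u)$, where $\lambda$ is complex and $|\lambda|<\Delta/(2\bar m)$. Call the resulting imaginary-time propagator $W_\lambda=W_t(0,L)$.

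The proof of the first inequality in Eq. (A1) does not use Hermiticity of $V$. So $W_\lambda\operatorname{Ran}P$ is the graph of an operator $X_\lambda$ with $\|X_\lambda\|\le1$. In particular $PW_\lambda P$ is invertible on $\operatorname{Ran}P$, and

$$
\Phi(\lambda)\equiv PV(t)(P+X_\lambda)=PV(t)W_\lambda P\,(PW_\lambda P)^{-1}
$$

is holomorphic in this disc. In the Dyson series of $W_\lambda$, the coefficient of $\lambda^j$ is

$$
(-1)^j\!\int_{0<u_1<\dots<u_j<L}\!e^{-u_1H_0}V(t,u_1)\,e^{-(u_2-u_1)H_0}\cdots V(t,u_j)\,e^{-(L-u_j)H_0}\,du_1\cdots du_j.
$$

The operator $H_0$ is a scalar on $\operatorname{Ran}P$. By Eq. (13), the coefficients of $PV(t)W_\lambda P$ and of $PW_\lambda P$ with $j\le d-2$ therefore have the form $P_{\mathcal C}\otimes(\cdot)$. The same then holds for $\Phi$.

Hence $[\Lambda,\Phi(\lambda)]$ vanishes at $\lambda=0$ to order at least $d-1$. Since $[\Lambda,PVP]=0$, this commutator equals $[\Lambda,PVX_\lambda]$, whose norm is at most $2\|H_I\|$ throughout the disc. The Schwarz lemma gives $\|[\Lambda,\Phi(1)]\|\le2\eta$. With Eqs. (B1) and (B2), and $\tan\theta\le1$,

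$$
\|[\Lambda,G]\|\le2(\eta+\Gamma_L).
$$

*Step 2: the propagator is close to a reservoir operator.* Write $T=T(t,0)$. Duhamel's formula, Eq. (B2) and $\sec^2\theta\le2$ give

$$
\|\Lambda^\dagger T\Lambda-T\|\le\nu\equiv4\int_0^t(\eta+\Gamma_L).
$$

Averaging $\Lambda^\dagger T\Lambda$ over the Haar measure yields an operator $\bar T=P_{\mathcal C}\otimes T_R$ with $\|\bar T-T\|\le\nu$.

*Step 3: conclusion.* We show that

$$
\sin\Theta\le3\theta+\int_0^t\Gamma_L+2\nu,
$$

which gives Eq. (14) as $L\to\infty$. This is trivial if $\nu\ge1/2$, so assume $\nu<1/2$.

By Eq. (B2), the spectrum of $|\bar T|=(\bar T^\dagger\bar T)^{1/2}$ lies in $[\cos\theta-\nu,\sec\theta]$, and the lower end is positive. So $O=\bar T|\bar T|^{-1}$ is an isometry that acts only on the reservoir, and $O\psi_0$ purifies $\rho(0)$, which is the ideal state. Using $1-\cos\theta\le\sec\theta-1\le\theta$ for $\theta\le\pi/4$,

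$$
\sin\angle(T\psi_0,O\psi_0)\le\|T-O\|\le\nu+\big\||\bar T|-P\big\|\le\theta+2\nu.
$$

Combining this with Eq. (B3) completes the proof. ∎

## C. Proof of Theorem 1

### 1. Two lemmas

Put $c(u)=\Delta-2m(u)$. It is positive and nonincreasing, and $\gamma(u)=\int_0^uc$. Both lemmas are proved in Sec. D.

**Lemma 1.** *Fix $t$. Let $x$ solve $\partial_ux=Ax$ on $[0,L]$, with $x(L)\in\operatorname{Ran}P$ and $\|x(0)\|=1$. Then for $0\le u\le L$,*

$$
\int_u^Lc\,\|x\|^2\le e^{-\gamma(u)},\qquad \|x(L)\|^2\le e^{-\gamma(L)},\qquad \|Qx(0)\|\le\sin\theta. \tag{C1}
$$

*The same bounds, with $P$ and $Q$ exchanged, hold for a solution of $\partial_uy=-A^\dagger y$ with $y(L)\in\operatorname{Ran}Q$ and $\|y(0)\|=1$.*

**Lemma 2.** *Let $h\ge0$ satisfy $\int_u^Lc\,h\le e^{-\gamma(u)}$ for all $u\in[0,L]$, and let $b\ge0$ be nondecreasing. Then $\int_0^Lb\,h\le\int_0^\infty b\,e^{-\gamma}$.*

### 2. Proof of the first inequality in Eq. (A1)

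Let $Y(t)$ be the restriction of $W_t(0,L)$ to $\operatorname{Ran}P$. It is bounded below and continuously differentiable in $t$. Hence $\Pi=Y(Y^\dagger Y)^{-1}Y^\dagger$ is continuously differentiable.

Every unit vector in $\operatorname{Ran}\Pi$ is the value $x(0)$ of a solution as in Lemma 1.

If $y(0)$ is a unit vector orthogonal to $\operatorname{Ran}\Pi$, put $y(u)=W_t(0,u)^\dagger y(0)$. This solves $\partial_uy=-A^\dagger y$ and has $y(L)\in\operatorname{Ran}Q$.

Lemma 1 therefore gives

$$
\|\Pi-P\|=\max\{\|Q\Pi\|,\|P(I-\Pi)\|\}\le\sin\theta.
$$

### 3. Proof of the second inequality in Eq. (A1)

Fix $x_L\in\operatorname{Ran}P$, independent of $t$, and put

$$
x(t,u)=W_t(u,L)x_L,\qquad w=(\partial_t+iA)x.
$$

The vector $w$ measures how far $x$ is from solving the Schrödinger equation at height $u$. Differentiating $\Pi(t)x(t,0)=x(t,0)$ gives

$$
\Xi(t)\,x(t,0)=[I-\Pi(t)]\,w(t,0). \tag{C2}
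$$

Since $\Xi$ is Hermitian and off-diagonal, it suffices to bound $|\langle y(0),w(t,0)\rangle|$. Here $y$ is as in the previous subsection, and $x_L$ is normalized so that $\|x(t,0)\|=1$ at the time considered.

The vector $w$ is continuous in $u$. On each strip,

$$
\partial_uw=\partial_t(Ax)+i(\partial_uA)x+iA^2x=Aw+Dx.
$$

Together with $\partial_uy=-A^\dagger y$, this gives $\partial_u\langle y,w\rangle=\langle y,Dx\rangle$.

At $u=L$ we have $\partial_tx=0$, and $\langle y(L),H_0x_L\rangle=0$ because $QH_0P=0$. Integrating over $u$ yields the exact identity

$$
\langle y(0),w(t,0)\rangle=i\langle y(L),V(t,L)x_L\rangle-\int_0^L\langle y,Dx\rangle\,du. \tag{C3}
$$

By Lemma 1, the first term is at most $\bar m\,e^{-\gamma(L)}$ in modulus. For the second, we apply the Cauchy–Schwarz inequality and then Lemma 2 with $h=\|x\|^2$ and $h=\|y\|^2$:

$$
\int_0^L|\langle y,Dx\rangle|\le\Big(\int_0^Lb\,\|x\|^2\Big)^{1/2}\Big(\int_0^Lb\,\|y\|^2\Big)^{1/2}\le\Gamma(t). \tag{C4}
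$$

This proves Theorem 1. ∎

## D. Proof of the lemmas

### 1. Proof of Lemma 1

Let $N(u)=\langle x,(P-Q)x\rangle$. Since $(Q-P)H_0\ge\Delta/2$ and $\|V\|\le m$,

$$
N'=-2\operatorname{Re}\langle x,(Q-P)(H_0+V)x\rangle\le-c\,\|x\|^2. \tag{D1}
$$

As $N(L)=\|x(L)\|^2>0$, it follows that $N>0$ on $[0,L]$.

Because $\|x\|^2\ge N$, we also have $N'\le-cN$. Thus $N(u)\le e^{-\gamma(u)}N(0)\le e^{-\gamma(u)}$. Setting $u=L$ gives the second bound in Eq. (C1). Integrating Eq. (D1) from $u$ to $L$ gives the first.

For the third bound, write $x=p\,e_P+q\,e_Q$, with $p,q\ge0$ and unit vectors $e_P\in\operatorname{Ran}P$, $e_Q\in\operatorname{Ran}Q$. Put $\phi=\arctan(q/p)$. This function is Lipschitz, vanishes at $u=L$, and stays below $\pi/4$ because $N>0$.

Let a dot denote $-\partial_u$. Wherever $q>0$,

$$
\dot q\le-\tfrac\Delta2q-\operatorname{Re}\langle e_Q,Vx\rangle,\qquad \dot p\ge\tfrac\Delta2p-\operatorname{Re}\langle e_P,Vx\rangle.
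$$

Consequently,

$$
\dot\phi=\frac{p\dot q-q\dot p}{\|x\|^2}\le-\frac\Delta2\sin2\phi-\frac{\operatorname{Re}\langle p\,e_Q-q\,e_P,Vx\rangle}{\|x\|^2}\le-\frac\Delta2\sin2\phi+m. \tag{D2}
$$

The right-hand side is negative when $\varphi_0<2\phi<\pi/2$, so $2\phi\le\varphi_0$ throughout.

On that range, concavity of the sine gives $\frac\Delta2\sin2\phi\ge\mu\phi$. Hence $\dot\phi\le-\mu\phi+m$ almost everywhere, and

$$
\phi(0)\le\int_0^Lm(u)\,e^{-\mu u}du\le\theta.
$$

The statement for $y$ follows from the substitution $(H_0,V,P,Q)\mapsto(-H_0,-V^\dagger,Q,P)$, which preserves the hypotheses. ∎

### 2. Proof of Lemma 2

The function $f=b/c$ is nondecreasing. For each $\ell\ge0$, the set $\{u:f(u)>\ell\}$ is therefore empty or a half-line with some endpoint $u_\ell$. In the latter case,

$$
\int_{\{f>\ell\}\cap[0,L]}c\,h\le e^{-\gamma(u_\ell)}=\int_{\{f>\ell\}}c\,e^{-\gamma},
$$

where the equality uses $\gamma(\infty)=\infty$. Integrating over $\ell$ proves the claim. ∎

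## E. Proof of the remaining statements in the main text

### 1. The extensions (5)–(8)

For Eq. (5), take $m=\|H_I\|$ and $b=\|\dot V\|=\|[H_I,H_R(t)]\|$.

For Eqs. (6) and (7), choose heights $u_1\ge\dots\ge u_{n-1}>0$ and put

$$
V(t,u)=V(t)+\sum_{j=1}^{n-1}\frac{[\,i\min(u,u_j)]^j}{j!}\,V^{(j)}(t).
$$

We may take $m=\kappa_0+\sum_{j=1}^{n-1}\kappa_ju_j^j/j!$, or any larger constant.

Let $l$ be the number of heights exceeding $u$. The terms with $j\le l$ telescope under $\partial_t+i\partial_u$, leaving

$$
D=\frac{(iu)^l}{l!}V^{(l+1)}+\sum_{j=l+1}^{n-1}\frac{(iu_j)^j}{j!}V^{(j+1)}. \tag{E1}
$$

To obtain Eq. (6), set every $u_j=s$. We may then take

$$
b=\frac{\kappa_nu^{n-1}}{(n-1)!}\quad(u<s),\qquad b=\sum_{j<n}\frac{\kappa_{j+1}s^j}{j!}\quad(u\ge s).
$$

This is nondecreasing. Integrating it against $e^{-(\Delta-2\bar m)u}$ gives Eq. (6).

To obtain Eq. (7), put $\beta_j=\kappa_{j+1}/j!$ and $u_j=\beta_{j-1}/\beta_j=j\kappa_j/\kappa_{j+1}$. For $j>l$ we have $u_j\le u$, and hence $\beta_{j-1}u^{j-1}\le\beta_ju^j$.

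Each of the at most $n$ terms in Eq. (E1) therefore has norm at most $\beta_{n-1}u^{n-1}$. Taking $b=n\kappa_nu^{n-1}/(n-1)!$ gives the stated rate.

The stated $\bar m$ follows from $\beta_{j-1}=\kappa_1/(u_1\cdots u_{j-1})$, which implies

$$
\frac{\kappa_ju_j^j}{j!}=\frac{u_j}{j}\,\beta_{j-1}u_j^{j-1}\le\frac{u_1\kappa_1}{j}=\frac{\kappa_1^2}{j\,\kappa_2}.
$$

For Eq. (8), take $V(t,u)=V(t+i\min(u,s))$ and $m(u)=M(\min(u,s))$. Then $D=0$ for $u<s$ and $\|D\|\le\kappa(s)$ for $u>s$. Evaluating Eq. (3) gives Eq. (8).

### 2. The worst-case times (11) and (12)

Model (17) obeys the prescribed bounds when $\epsilon=\min_j\kappa_j/\Delta^j$, the minimum being over the prescribed orders. Hence

$$
\tau_*\le\arcsin(\sqrt{p_0})\,\max_j\frac{\Delta^j}{\kappa_j}. \tag{E2}
$$

For Eq. (11), the maximum is attained at $j=n$ once $\Delta$ is large. Conversely, Eq. (6) with $s$ fixed gives $\Gamma\le[1+O(\Delta^{-1})]\kappa_n/\Delta^n$ and $\theta=O(\Delta^{-1})$. Inserting these in Eq. (10) gives the matching lower bound.

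For Eq. (12), the maximum in Eq. (E2) is attained at $n=\lceil(\Delta/\omega)^{1/\sigma}\rceil$ once $\Delta$ is large. Stirling's formula gives

$$
\ln(\Delta^n/\kappa_n)=\sigma(\Delta/\omega)^{1/\sigma}+O(\ln\Delta).
$$

The ratio $j\kappa_j/\kappa_{j+1}=j^{1-\sigma}/\omega$ is nonincreasing, so Eq. (7) applies with $\bar m\le g(2+\ln n)$. Since $n=O(\Delta)$, we have $\theta\to0$ and

$$
\ln\big[n\,(1-2\bar m/\Delta)^{-n}\big]=O(\ln\Delta).
$$

The lower bound (10) therefore matches Eq. (E2) to the stated accuracy.

### 3. Local reservoirs: bound (16)

We use a standard commutator count; see, e.g., Ref. [21]. If $O$ touches $\ell$ reservoir sites, then $[H_R,O]$ is a sum of terms whose norms add up to at most $2J\ell\|O\|$. Each of these terms touches at most $\ell+k-1$ sites.

With $\omega=2(k-1)J$ and $a=r/(k-1)$, induction shows that we may take

$$
\kappa_n=g\,\omega^n\,a(a+1)\cdots(a+n-1). \tag{E3}
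$$

The Taylor series of $V$ thus converges for $|\operatorname{Im}z|<1/\omega$. Summing it gives $M(u)=g(1-\omega u)^{-a}$ and $\kappa(s)=M'(s)$.

At $s=(1-\xi)/\omega$ these are $M(s)=g_\xi$ and $\kappa(s)=2rJg_\xi/\xi$. Bounding $M(u)$ by $M(s)$ in the exponent of Eq. (8) proves Eq. (16).

Conversely, inserting Eq. (E3) into Eq. (E2) and applying Stirling's formula gives $\ln\tau_*\le\Delta/\omega+O(\ln\Delta)$. So these commutator bounds admit no larger exponent.

### 4. The tunneling model (18)

Fewer than $d$ hops cannot connect $|0\rangle$ to $|d\rangle$. The reflection $j\mapsto d-j$ makes the two diagonal entries in Eq. (13) equal. Hence the code has distance $d$.

When the reservoir is in $|1\rangle$, the two low eigenstates tend to $(|0\rangle\pm|d\rangle)/\sqrt2$ as $\epsilon/\Delta\to0$. Their splitting first arises at order $d$, from the unique shortest path, and equals

$$
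\delta=2\epsilon^d\Delta^{1-d}\,[1+o(1)].
$$

When the reservoir is in $|0\rangle$, the code states do not evolve.

Start the system in $|0\rangle$ and the reservoir in the maximally mixed state. At time $\pi/\delta$ the reduced state is

$$
\tfrac12\big(|0\rangle\langle0|+|d\rangle\langle d|\big)+o(1).
$$

Its fidelity with any pure state is at most $2^{-1/2}+o(1)$.

### 5. Other sectors and block structure

For the top sector, replace $(P,\Pi)$ by $(Q,I-\Pi)$. This leaves Eq. (A1) unchanged.

For an interior sector, write $P=P_2-P_1$. Here $P_1$ projects onto all energies below the sector, and $P_2$ includes the sector as well. Apply Theorem 1 to each gap with the same $L$, obtaining $\Pi_1,\Xi_1$ and $\Pi_2,\Xi_2$.

A shift of $H_0$ only multiplies $W_t$ by a scalar, so $\operatorname{Ran}\Pi_1\subset\operatorname{Ran}\Pi_2$. Thus $\Pi=\Pi_2-\Pi_1$ is a projector. For a unit vector $x\in\operatorname{Ran}\Pi$,

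$$
\|Qx\|^2=\|(I-P_2)x\|^2+\|P_1x\|^2\le2\sin^2\theta.
$$

The same estimate holds with the roles of $P$ and $\Pi$ exchanged, so $\|\Pi-P\|\le\sqrt2\sin\theta<1$.

Moreover, $\Xi_2x\in\operatorname{Ran}(I-\Pi_2)$ and $\Xi_1x\in\operatorname{Ran}\Pi_1$ are orthogonal. Hence $\|\Xi\|\le\sqrt2\,\Gamma_L$. Section B.2 now applies with these constants.

For the block refinement, split $V=V_\parallel+V_\perp$ in the middle expression of Eq. (D2). This gives

$$
\dot\phi\le-\tfrac12(\Delta-2m_\parallel)\sin2\phi+m_\perp.
$$

So $\sin2\phi\le2\chi$ at every height $u$. This holds both for the angle $\phi_x$ between $x$ and $\operatorname{Ran}P$ and for the angle $\phi_y$ between $y$ and $\operatorname{Ran}Q$, which gives the stated $\theta$. Finally,

$$
|\langle y,Dx\rangle|\le\big[\|D_\perp\|+\sin(\phi_x+\phi_y)\|D_\parallel\|\big]\|x\|\|y\|\le\big[\|D_\perp\|+2\chi\|D_\parallel\|\big]\|x\|\|y\|.
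$$

Using this estimate in Eq. (C4) proves the claim. ∎
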